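\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\Lin}{\mathsf L}
\newcommand{\Bal}{\mathsf B}

\title{The linear chain is the least noisy architecture\\ for mean-level multiplication in stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic reaction network can compute $a^n$ as a stationary mean by combining $n$ independent inputs of mean $a$ along any binary tree of multiplication modules. The cost of reading the answer is governed by the stationary variance of the output, which depends on the tree. Anderson and Moon showed that the balanced tree is exponentially noisier than the linear chain when $a\le 1/2$, and left the comparison undecided for $a>1/2$. We prove that, for every $a>0$ and every $n$, the linear chain has strictly smaller variance than every other binary tree. We also find the exact asymptotics for the chain and for the balanced tree. The Fano factor of the chain stays bounded precisely when $a<a_c\approx0.683$, a threshold determined by a Bessel function, and the balanced tree is exponentially noisier for every $a>0$.
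\end{abstract}

\section{Introduction}

A reaction network can store a number as a limiting concentration~\cite{buisman} or as an exact molecular count~\cite{soloveichik}. Anderson and Moon~\cite{AM} recently proposed storing it as the stationary mean of a species in a stochastic network. Such a value has to be estimated by sampling, and the number of independent samples needed for a given accuracy is proportional to the stationary variance. Networks that compute the same number can therefore differ greatly in cost.

The central comparison in~\cite{AM} concerns the computation of $a^n$ from $n$ independent inputs of mean $a$. Their Theorem~6.12 determines the variance of the balanced binary tree up to a factor $e^{\Theta(n)}$. Their Theorem~6.14 gives upper and lower bounds for the linear chain, which match for $a<1/2$. Together these show that the balanced tree is exponentially noisier when $a\le1/2$. For $a>1/2$ the bounds do not order the two architectures, although simulations with $n=8$ favor the chain. Other tree shapes are not compared, and we know of no later work on the question.

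In this paper we determine the optimal architecture. \emph{For every $a>0$ and every $n$, the linear chain is the unique minimizer of the stationary variance among all binary trees with $n$ leaves} (Theorem~\ref{thm:main}). We then quantify the advantage. The chain has a transition at $a_c\approx0.683$: its variance is asymptotic to an explicit constant times $a^n$, $na^n$ or $(a^2\mu)^n$ according as $a<a_c$, $a=a_c$ or $a>a_c$, where $\mu=\mu(a)$ is a Bessel eigenvalue (Theorem~\ref{thm:chain}). The variance of the balanced tree is asymptotic to $\frac32(a^2\beta)^n$ with $\beta>\max\{\mu,1/a\}$, so the exponential separation holds for all $a>0$ (Theorem~\ref{thm:balanced}).

Our starting point is the autocovariance formula of~\cite{AM}, which belongs to the theory of infinite-server queues with random arrival rates~\cite{koops,dean}. To prove optimality we detach one branch of a tree and reattach it at the end of another. This move is a relative of Csikv\'ari's generalized tree shift~\cite{csikvari}, which has been used to show that paths minimize certain homomorphism counts among trees~\cite{CL,galvin}. Those arguments reduce the effect of the move to a correlation between monotone functions. In our problem the relevant functions are not monotone, but they are concave in a suitable coordinate. We therefore adapt the covariance inequality for convex functions of Bonnefont, Hillion and Saumard~\cite[Theorem~1.2(1)]{BHS}, together with their proof by the FKG inequality. This reduces the problem to linear estimates, which we establish uniformly over all trees.

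Section~\ref{sec:model} defines the model and derives a recursion for its second moments. Section~\ref{sec:tools} develops the analytic tools. Section~\ref{sec:arch} contains the main results, and Section~\ref{sec:discussion} lists what remains open. The two longer proofs are in the appendices.

\section{Mathematical model}
\label{sec:model}

Fix $a>0$. An \emph{architecture} is a rooted tree $T$ with $n$ leaves in which every internal vertex has two children. The order of the children is ignored. Each vertex carries a species. A leaf species $Y$, and an internal species $X$ with children $Y$ and $Z$, have the reactions
\[
\emptyset\xrightarrow{a}Y,\quad Y\xrightarrow{1}\emptyset,
\qquad\text{and}\qquad
Y+Z\xrightarrow{1}Y+Z+X,\quad X\xrightarrow{1}\emptyset,
\]
with stochastic mass-action kinetics. We write $X_T$ for the species at the root. The \emph{linear chain} $\Lin_n$ is the architecture in which every internal vertex has a leaf child. The \emph{balanced tree} $\Bal_m$ has $n=2^m$ leaves, all at depth $m$.

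We always use the stationary process, which exists and has finite moments~\cite[Theorem~4.5]{AM}. By~\cite[Corollary~4.4]{AM}, an internal species $X$ whose birth intensity $\lambda=YZ$ has autocovariance $C_\lambda$ satisfies $\E X=\E\lambda$ and
\begin{equation}\label{eq:AM}
\cov(X(0),X(t))=e^{-t}\,\E\lambda+\frac12\int_0^\infty e^{-r}\bigl(C_\lambda(t+r)+C_\lambda(|t-r|)\bigr)\,dr .
\end{equation}
Disjoint subtrees evolve independently, so $\E X_T=a^n$.

All functions below are continuous functions of $t\ge0$. We put
\[
u=1/a,\qquad x=e^{-t},\qquad f=1+ux,\qquad
\int g=\int_0^\infty g\,dt,\qquad \av g=\int xg=\int_0^1g\,dx .
\]
Arguments, primes and monotonicity refer to $t$ unless $x$ is named. Define
\[
Kg(t)=\int_0^\infty\kappa(s,t)g(s)\,ds,\qquad \kappa(s,t)=e^{-\max\{s,t\}}\cosh(\min\{s,t\}).
\]
Then $h=Kg$ is the bounded solution of $h-h''=g$, $h'(0)=0$. The operator $K$ is symmetric and preserves integrals, and
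\begin{equation}\label{eq:K}
Kg(0)=\av g,\qquad K1=1,\qquad Kx=\tfrac12(1+t)x,\qquad K[x^2]=\tfrac13(2x-x^2).
\end{equation}

\begin{lem}[Second-moment recursion]\label{lem:rec}
Let $F_T(t)=a^{-2n}\,\E[X_T(0)X_T(t)]$, so that $\var(X_T)=a^{2n}(F_T(0)-1)$. For a single leaf, $F_T=f$. If the root of $T$ has subtrees $T'$ and $T''$, then
\begin{equation}\label{eq:rec}
F_T=u^nx+K[F_{T'}F_{T''}].
\end{equation}
\end{lem}

\begin{proof}
A leaf has mean $a$ and autocovariance $ae^{-t}$. For an internal root, independence gives $C_\lambda=a^{2n}(F_{T'}F_{T''}-1)$, and the last term of \eqref{eq:AM} is $KC_\lambda$.
\end{proof}

\section{Analysis of the recursion}
\label{sec:tools}

\subsection{Concavity and a ratio order}

Let $\cC$ be the set of positive functions that are nondecreasing and concave as functions of $x\in(0,1]$. For positive $g,h$, write $g\succeq h$ if $g/h$ is nonincreasing in $t$. Every $g\in\cC$ satisfies $x\succeq g\succeq1$.

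We repeatedly use Chebyshev's inequality: two functions that are monotone in the same direction are nonnegatively correlated under any probability measure. In particular, if $g\succeq h$, then a nonincreasing function has at least as large a mean under the weight $g$ as under the weight $h$.

\begin{lem}[Order properties]\label{lem:order}
Let $g,h$ be positive and bounded.
\begin{enumerate}
\item[(i)] If $g$ is nonincreasing, then $Kg\in\cC$.
\item[(ii)] If $g\succeq h$, then $Kg\succeq Kh$. The order is also preserved by products, and $\{g:g\succeq h\}$ is a convex cone.
\item[(iii)] If $g$ and $h$ are nonincreasing, then $(1+g)(1+h)\succeq1+g+h$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the function $y=Kg$ satisfies
\begin{equation}\label{eq:tangent}
y-xy_x=y+y'=\int_0^\infty e^{-r}g(t+r)\,dr .
\end{equation}
The right side is nondecreasing in $x$, so $y_{xx}\le0$. Since $y_x=0$ at $x=1$, also $y_x\ge0$.

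For (ii), recall that a kernel is TP$_2$ if its $2\times2$ minors with increasing arguments are nonnegative. The kernel $\kappa$ is TP$_2$ because it is a Green's kernel with $e^t\cosh t$ increasing~\cite[Chapter~3]{karlin}. The Cauchy--Binet formula then gives $Kg\succeq Kh$. The other assertions are immediate.

For (iii), the ratio $1+gh/(1+g+h)$ is increasing in both $g$ and $h$.
\end{proof}

Hence $F_T\in\cC$ for all $T$. Since $x$ dominates every member of $\cC$, the recursion gives
\begin{equation}\label{eq:drop}
F_T\succeq K[F_{T'}F_{T''}].
\end{equation}

\subsection{The transfer operator of the chain}

Let $Ag=K[fg]$, which is symmetric for the measure $f\,dt$, and set
\[
E_l=A^lx,\qquad N_l=A^l1,\qquad M_l=\int E_l,\qquad \epsilon_l=\av{E_l}.
\]
Lemma~\ref{lem:order} gives $E_l,N_l\in\cC$ and $E_l\succeq E_{l+1}$. By \eqref{eq:K} and symmetry,
\begin{equation}\label{eq:M}
M_{l+1}=M_l+u\epsilon_l=\av{fN_l},\qquad N_l(0)=M_l,\qquad M_0=1,\qquad \epsilon_0=\tfrac12,\qquad \epsilon_1=\tfrac38+\tfrac29u .
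\end{equation}
Write $F_n=F_{\Lin_n}$. Then $F_{n+1}=u^{n+1}x+AF_n$, so
\begin{equation}\label{eq:Fn}
F_n=N_{n-1}+\sum_{l=0}^{n-1}u^{n-l}E_l .
\end{equation}

Let $j'_\nu$ be the first positive zero of the derivative of the Bessel function $J_\nu$. It exceeds $\nu$, increases continuously with $\nu>0$, and tends to $0$ as $\nu\to0$~\cite[Chapter~15]{watson}. We may therefore define $\nu\in(0,2)$, $\mu>1$ and $\psi$ by
\begin{equation}\label{eq:mu}
a\,(j'_\nu)^2=4-\nu^2,\qquad \mu=\frac4{4-\nu^2},\qquad \psi(t)\propto J_\nu(j'_\nu e^{-t/2}),\qquad \int f\psi^2=1,\quad\psi>0 .
\end{equation}
Bessel's equation gives $\psi-\psi''=f\psi/\mu$, and $\psi'(0)=0$. Thus $A\psi=\mu\psi$. Since $\psi$ is decreasing, $\psi\in\cC$.

\begin{lem}[Principal eigenvalue]\label{lem:eigen}
For $g\in L^2$, we have $\mu^{-l}A^lg\to\psi\int f\psi g$ in $L^2$. Moreover, for all $l\ge0$,
\begin{equation}\label{eq:theta}
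\theta M_l\le\epsilon_l\le\tfrac12M_l,\qquad\text{where }\theta=\frac{11}{40}-\frac1{30u}.
\end{equation}
\end{lem}

\begin{proof}
The operator $A$ is nonnegative definite on $L^2(f\,dt)$, and
\[
\mu\int fg^2-\int fg\,Ag=\frac12\iint\kappa(s,t)\,(f\psi)(s)\,(f\psi)(t)\Bigl(\frac g\psi(s)-\frac g\psi(t)\Bigr)^2ds\,dt .
\]
So $0\le A\le\mu$ and the eigenvalue $\mu$ is simple. The convergence follows from the spectral theorem.

Since $x\succeq E_l\succeq\psi$, the ratio $\epsilon_l/M_l$ lies between $\av\psi/\int\psi$ and $1/2$. Integrating $A\psi=\mu\psi$ gives
\begin{equation}\label{eq:intpsi}
u\av\psi=(\mu-1)\int\psi .
\end{equation}
For $\phi=x^{1/4}-x/4$, integration by parts gives $\int(\phi^2+\phi'^2-f\phi^2/\mu)=\int\psi^2\bigl((\phi/\psi)'\bigr)^2\ge0$. Here $\int\phi^2=\frac{261}{160}$, $\int\phi'^2=\frac9{160}$ and $\int x\phi^2=\frac{67}{144}$. Hence $\mu\ge\frac{29}{30}+\frac{67}{243}u$, and $(\mu-1)/u\ge\theta$.
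\end{proof}

\subsection{Two correlation inequalities}
\label{sec:corr}

Fix $i\ge1$. We have $A^ig(t)=\int\kappa_i(s,t)f(s)g(s)\,ds$, where $\kappa_i$ is symmetric, is TP$_2$ by Cauchy--Binet, and satisfies $\kappa_i(0,\cdot)=E_{i-1}$. Put
\[
S=\sum_{l=0}^{i-1}u^{i+1-l}E_l,\qquad \omega(s,t)=f(s)^2\kappa_i(s,t)f(t)^2,\qquad \tilde g=g/f .
\]
Call $g$ \emph{regular} if $g(t)-g(\infty)=O(e^{-t/2})$. Products and $K$ preserve regularity. For regular $g,h$, define
\[
Q(g,h)=\iint_{0\le s<t}\omega(s,t)\bigl(\tilde g(s)-\tilde g(t)\bigr)\bigl(\tilde h(s)-\tilde h(t)\bigr)\,ds\,dt,
\qquad Q^*(g,h)=Q(g,h)+\int ghS .
\]
Clearly $Q(g,f)=0$. Subtracting a multiple of $f$ to make $h$ integrable and then symmetrizing, we find
\begin{equation}\label{eq:Q}
Q(g,h)=\int g\,(hA^if-fA^ih).
\end{equation}
In particular, since $A^if=N_i+uE_i$ and $1=f-ux$,
\begin{equation}\label{eq:Lambda}
\Lambda(g):=Q(g,x)=\int g\,(xN_i-E_i),\qquad Q(g,1)=-u\Lambda(g).
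\end{equation}
Both $\Lambda(x)$ and $Q^*(1,1)$ are positive.

We use the FKG inequality in the following form~\cite{FKG,KR}. Suppose that a probability measure on a finite product of subsets of $\mathbb R$ has, with respect to a product of $\sigma$-finite measures, a density that is a product of TP$_2$ functions of pairs of coordinates. Then any two coordinatewise nondecreasing functions are nonnegatively correlated.

\begin{prop}[Correlation inequalities]\label{prop:fkg}
Let $g,h$ be regular, and nondecreasing and concave in $x$. They need not be positive. Then
\begin{align}
Q(g,h)\,\Lambda(x)&\ge\Lambda(g)\,\Lambda(h),\label{eq:fkg1}\\
Q^*(g,h)\,Q^*(1,1)&\ge Q^*(g,1)\,Q^*(h,1).\label{eq:fkg2}
\end{align}
\end{prop}

\begin{proof}
Let $\xi=x/f$, which is decreasing, and let $\dot g=d\tilde g/d\xi=fg_x-ug$. Since $g$ is concave in $x$, the function $\dot g$ is nondecreasing in $t$. Writing the increments of $\tilde g$ and $\tilde h$ as integrals gives $Q(g,h)=\int\dot g(r)\dot h(r')\,d\mathsf m$, where
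\[
d\mathsf m=\omega(s,t)\,\mathbf 1_{s<r}\mathbf 1_{r<t}\mathbf 1_{s<r'}\mathbf 1_{r'<t}\;ds\,dt\,|d\xi(r)|\,|d\xi(r')| .
\]
These integrals converge absolutely, because $\int\omega(s,t)\,dt$ is bounded and $\tilde g,\tilde h,\xi$ have total variation $O(e^{-s/2})$ on $[s,\infty)$. Every factor of the density is TP$_2$, and $\dot x=1$. The FKG inequality gives \eqref{eq:fkg1}.

For \eqref{eq:fkg2}, extend $\xi$ linearly to $[-1,0]$ with $\xi(-1)=1/u$, and set $\tilde g=g(0)(1-u\xi)$ there. Do the same for $h$. Then $\tilde g(-1)=0$, and $\dot g=-ug(0)$ on $(-1,0)$. The function $\dot g$ is still nondecreasing, because $g_x\ge0$. For the constant function $1$ we have $\dot 1=-u$ everywhere.

Now add a unit atom at $s=-1$ to the measure $ds$, and put $\omega(-1,t)=f(t)^2S(t)$ for $t\ge0$. The enlarged kernel is TP$_2$, since $S\succeq E_{i-1}=\kappa_i(0,\cdot)$. The atom contributes $\int f^2S\tilde g\tilde h=\int ghS$, so the enlarged measure $\mathsf m$ represents $Q^*$. The FKG inequality now gives \eqref{eq:fkg2}.
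\end{proof}

\section{Architectures and readout performance}
\label{sec:arch}

\subsection{Arbitrary architectures}

We first record how a subtree influences the output. Consider an internal vertex of $T$ at depth $k$, with subtrees $T'$ and $T''$. Let $B_1,\dots,B_k$ be the subtrees hanging off the path from this vertex to the root, listed from the bottom. Iterating \eqref{eq:rec} and using the symmetry of $K$ gives
\begin{equation}\label{eq:weight}
F_T(0)=\text{const}+\int w\,F_{T'}F_{T''},\qquad
w=K\bigl[F_{B_1}K[F_{B_2}\cdots K[F_{B_k}x]\cdots]\bigr],
\end{equation}
with $w=x$ when $k=0$. The constant does not change if we rearrange the tree below the chosen vertex. We call $w$ the \emph{weight} of the vertex. It is regular and belongs to $\cC$.

For $g\in\cC$, define the \emph{slope}
\[
\sigma(g)=\frac{4\av{(1-t)g}}{\av g},\qquad\text{and put}\qquad v=\min\{u,\tfrac4{15}\}.
\]
If $g\succeq h$, then $\sigma(g)\ge\sigma(h)$. The condition $\sigma\ge v$ is preserved by positive linear combinations.

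\begin{prop}[Uniform slope bound]\label{prop:slope}
Every weight $w$ satisfies $\sigma(w)\ge v$. If $u\le1$ and $q\ge2$, then $V_q=F_q-u^{q-1}f$ belongs to $\cC$ and satisfies $\sigma(V_q)\ge v$.
\end{prop}

\begin{proof}
See Appendix~\ref{app:slope}. The proof keeps only the vertices near the given one and sums their contributions using Kraft's identity.
\end{proof}

\begin{prop}[Exchange inequality]\label{prop:exchange}
Let $p,q\ge2$, and let $w\in\cC$ be regular. If $u<1$, assume also that $\sigma(w)\ge v$. Then
\[
\int w\,(F_pF_q-fF_{p+q-1})>0 .
\]
\end{prop}

\begin{proof}
See Appendix~\ref{app:exchange}. The proof uses \eqref{eq:fkg2} when $u\ge1$ and \eqref{eq:fkg1} when $u<1$.
\end{proof}

\begin{thm}[Optimality of the linear chain]\label{thm:main}
For every $a>0$, every $n$, and every architecture $T\ne\Lin_n$ with $n$ leaves,
\[
\var(X_T)>\var(X_{\Lin_n}).
\]
\end{thm}

\begin{proof}
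Since $T\neq\Lin_n$, some internal vertex has no leaf child. Choose a deepest such vertex, and let $w$ be its weight. Its two subtrees are chains $\Lin_p$ and $\Lin_q$ with $p,q\ge2$. Replace them by a leaf and $\Lin_{p+q-1}$. By \eqref{eq:weight} and Propositions~\ref{prop:slope} and~\ref{prop:exchange}, this strictly decreases $F_T(0)$. There are finitely many architectures with $n$ leaves, so $\Lin_n$ is the unique minimizer.
\end{proof}

If the output is instead averaged along one long trajectory, the error is governed by the integrated autocovariance.

\begin{cor}[Time-averaged readout]\label{cor:time}
If $a\le1$, then $\Lin_n$ is also the unique minimizer of $\int_0^\infty\cov(X_T(0),X_T(t))\,dt$.
\end{cor}

\begin{proof}
The integral equals $a^n+a^{2n}\int(F_{T'}F_{T''}-1)$, where $T',T''$ are the subtrees of the root. The preceding proof applies with $x$ replaced by $1$ in the weight \eqref{eq:weight}. No slope condition is needed, because $u\ge1$.
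\end{proof}

\begin{rem}\label{rem:fail}
Corollary~\ref{cor:time} fails for large $a$, so the slope condition in Proposition~\ref{prop:exchange} cannot be dropped. Take $w=1$ and $p=6$. By \eqref{eq:exchange} below, the integral in that proposition is $\int V_qS-u\Lambda(F_q-f)$ with $i=5$. As $u\to0$, we have $F_q=1+uc_q+O(u^2)$, where $c_q=K^{q-1}x+\sum_{d=1}^{q-1}K^dx$. The integral is therefore
\[
u^2\Bigl(1-\int(c_q-x)(x-K^5x)\Bigr)+O(u^3).
\]
With $\alpha_d$ as in \eqref{eq:alpha}, the coefficient of $u^2$ tends to $1+\alpha_0-\alpha_5-\sum_{d=1}^5\alpha_d=-81/512$ as $q\to\infty$.
\end{rem}

\subsection{Linear-chain architecture}

Let $\nu_c\in(0,2)$ solve $j'_{\nu_c}=2$, and put $a_c=1-\nu_c^2/4$. Numerically, $a_c\approx0.683$.

\begin{thm}[Variance asymptotics for the linear chain]\label{thm:chain}
With $\mu$ and $\psi$ as in \eqref{eq:mu}, as $n\to\infty$,
\[
\var(X_{\Lin_n})\sim
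\begin{cases}
\dfrac{J_\eta(2)}{J'_\eta(2)}\;a^n,\quad \eta=2\sqrt{1-a}, & a<a_c,\\[2ex]
\psi(0)^2\,n\,a^{n-1}, & a=a_c,\\[1ex]
\Bigl(\psi(0)\displaystyle\int\psi+\frac{\mu\,\psi(0)^2}{a\mu-1}\Bigr)(a^2\mu)^n, & a>a_c .
\end{cases}
\]
\end{thm}

\begin{proof}
By \eqref{eq:mu}, $a\mu=4/(j'_\nu)^2$ and $\nu$ decreases with $a$. Hence $\mu-u$ has the sign of $a-a_c$. Since $\int fx\psi=\mu\psi(0)$, Lemma~\ref{lem:eigen} gives
\[
E_l(0)=\int fxA^{l-1}x\sim\mu^{l+1}\psi(0)^2,\qquad \epsilon_l\sim\mu^{l+1}\psi(0)\av\psi .
\]
By \eqref{eq:M} and \eqref{eq:intpsi}, $M_{n-1}\sim\mu^n\psi(0)\int\psi$. Substituting into
\[
F_n(0)=M_{n-1}+\sum_{l=0}^{n-1}u^{n-l}E_l(0)
\]
proves the cases $a\ge a_c$.

If $a<a_c$, then $a^nF_n(0)\to G(0)$, where $G=\sum_la^lE_l$ converges uniformly. We have $G=x+K[(a+x)G]$, so $G''=(1-a-x)G$ and $G'(0)=-1$. The bounded solutions of this equation are the multiples of $J_\eta(2e^{-t/2})$. Thus $G(0)=J_\eta(2)/J'_\eta(2)$.
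\end{proof}

By Theorem~\ref{thm:main}, these are also the asymptotics of the least variance over all architectures. In particular, $a^n$ can be computed by trees of these modules with bounded Fano factor $\var(X_T)/\E X_T$ if and only if $a<a_c$.

\subsection{Binary-tree architecture}

The next proof uses the standard argument for doubly exponential sequences~\cite{AS} and a normalized iteration of Petviashvili's type~\cite{pet}.

\begin{thm}[Variance asymptotics for the balanced tree]\label{thm:balanced}
For every $a>0$ there is a constant $\beta>\max\{\mu,1/a\}$ such that, as $n=2^m\to\infty$,
\[
\var(X_{\Bal_m})\sim\tfrac32\,(a^2\beta)^n .
\]
Consequently, $\var(X_{\Bal_m})/\var(X_{\Lin_n})$ grows exponentially in $n$ for every $a>0$.
\end{thm}

\begin{proof}
Write $P_m=F_{\Bal_m}$ and $\pi_m=P_m(0)$. Since $\pi_mx\le P_m\le\pi_m$ and $u^n\le\pi_m$, the recursion gives
\[
u^{2n}+\tfrac13\pi_m^2\le\pi_{m+1}\le2\pi_m^2 .
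\]
Thus $(\pi_m/3)^{1/n}$ increases and $(2\pi_m)^{1/n}$ decreases, to a common limit $\beta$, and $\frac12\beta^n\le\pi_m\le3\beta^n$.

The numbers $y_m=\pi_m/u^n$ satisfy $y_{m+1}\ge1+y_m^2/3\ge y_m+1/4$. They are unbounded, so $\beta>u$. Next let $z_m=\mu\int f\psi P_m\big/\int f^2\psi$. By the Cauchy--Schwarz inequality,
\[
\int f\psi P_{m+1}>\int f\psi\,K[P_m^2]=\mu\int\psi P_m^2\ge\mu\,\frac{(\int f\psi P_m)^2}{\int f^2\psi}.
\]
Hence $z_{m+1}>z_m^2$. Since $z_0=\mu$ and $z_m\le\mu\pi_m$, we get $\beta\ge\sqrt{z_1}>\mu$.

It remains to find the constant. For $g\in\cC$ with $g(0)=1$, let $\Phi g=K[g^2]/\av{g^2}$. This map preserves $\succeq$, and it is Lipschitz in the supremum norm because $\av{g^2}\ge1/3$. For functions equal to $1$ at $0$, the relation $g\succeq h$ implies $g\le h$.

Let $g_*$ be $1+2vK^3x$ divided by its value at $0$. By \eqref{eq:close} and Lemma~\ref{lem:order}, $\Phi g_*\succeq g_*$. Also $x\succeq\Phi x$. So $\Phi^kg_*$ decreases and $\Phi^kx$ increases, both staying below $g_*$. Each limit $h$ is a nonconstant, nonincreasing fixed point of $\Phi$, and so
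\[
h-h''=h^2/\av{h^2},\qquad h(0)=1,\qquad h'(0)=0 .
\]
The positive equilibrium of this equation is a center, so $h(\infty)=0$. Conservation of energy then gives $\av{h^2}=2/3$ and $h=\sech^2(t/2)$.

Put $p_m=P_m/\pi_m$. By \eqref{eq:drop} and Lemma~\ref{lem:order}, $p_3\succeq g_*$ and $p_{3+k}\le\Phi^kg_*$. In the other direction, $\|p_{m+1}-\Phi p_m\|_\infty\le3/y_m^2\to0$ and $\Phi^kp_m\ge\Phi^kx$, so $\liminf_mp_m\ge\Phi^kx$ for each $k$. Therefore $p_m\to\sech^2(t/2)$ and $\pi_{m+1}/\pi_m^2\to2/3$. The bounded sequence $\delta_m=\log(\frac23\pi_m/\beta^n)$ then satisfies $\delta_{m+1}=2\delta_m+o(1)$, which forces $\delta_m\to0$. The last assertion follows from Theorem~\ref{thm:chain}.
\end{proof}

Table~\ref{tab} summarizes the comparison. At $a=1$, for example, the bounds of~\cite{AM} place the growth rate of the chain between $1$ and $3/2$. Its value is $\mu\approx1.284$.

\begin{table}[ht]
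\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\hline
Regime & Linear chain & Balanced tree & Ratio\\
\hline
$a<a_c$ & $\Theta(a^n)$ & $\sim\frac32(a^2\beta)^n$ & $\Theta((a\beta)^n)$\\
$a=a_c$ & $\Theta(na^n)$ & $\sim\frac32(a^2\beta)^n$ & $\Theta((a\beta)^n/n)$\\
$a>a_c$ & $\Theta((a^2\mu)^n)$ & $\sim\frac32(a^2\beta)^n$ & $\Theta((\beta/\mu)^n)$\\
\hline
\end{tabular}
\caption{Stationary variance in the computation of $a^n$. Both $a\beta$ and $\beta/\mu$ exceed $1$.}
\label{tab}
\end{table}

\section{Discussion}
\label{sec:discussion}

For products of identically distributed inputs, the deepest architecture is the least noisy at every size and every input level. Every step that joins two sibling chains into one lowers the variance. The conclusion does depend on the readout. It extends to time averages when $a\le1$, but Remark~\ref{rem:fail} shows that branching can reduce the time-averaged error when $a$ is large. We do not know the optimal architecture for that criterion.

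Our proof uses equal input means and unit rate constants, which make the kernel $\kappa_i$ symmetric. With unequal means one must also choose the order of the inputs, and we leave that problem open. We have not determined the noisiest architecture, and we have no closed form for $\beta$.

\appendix

\section{Proof of Proposition~\ref{prop:slope}}
\label{app:slope}

The functions $K^dx$ are computed in the proof of~\cite[Theorem~6.2]{AM}. We need
\begin{equation}\label{eq:alpha}
\alpha_d:=\av{K^dx}=K^{d+1}x(0)=\binom{2d+2}{d+1}4^{-d-1}
\end{equation}
and
\[
-(K^3x)'=\frac{tx}{48}(3+3t+t^2),\qquad -(K^4x)'=\frac{tx}{384}(15+15t+6t^2+t^3).
\]

\begin{lem}[A lower bound for all trees]\label{lem:universal}
For every architecture $B$ there is $\phi\in\{x,\,Kx,\,K^2x,\,2K^3x\}$ with $F_B\succeq1+v\phi$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:close}
1+4vK^4x\succeq1+2vK^3x .
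\end{equation}
The formulas above give $-(K^4x)'\ge-\frac58(K^3x)'$. Comparing logarithmic derivatives, it suffices that $1+4vK^4x\le\frac54(1+2vK^3x)$. This holds because $2Kx-x=tx$, so that $4vK^4x-2vK^3x=2vK^3[tx]\le2v/e<1/4$.

Now use induction. For a leaf, $f\succeq1+vx$. Otherwise, let $\phi',\phi''$ be the functions attached to the two subtrees of the root. If one of them, say $\phi'$, is $x$ or $Kx$, then $F_B\succeq1+vK\phi'$ by \eqref{eq:drop}. If not, then $F_B\succeq1+vK(\phi'+\phi'')$ by Lemma~\ref{lem:order}(iii). The right side is the average of two functions from $\{1+2vK^3x,\ 1+4vK^4x\}$, so \eqref{eq:close} applies.
\end{proof}

Since $(1-t)x=2(x-Kx)$, we have $\av{(1-t)K^dx}=2(\alpha_d-\alpha_{d+1})=\alpha_d/(d+2)$. Thus $\sigma(K^dx)=4/(d+2)$. Define the linear functional $\tau(\phi)=4\av{(1-t)\phi}-v\av\phi$. Because $\av{1-t}=0$,
\begin{equation}\label{eq:crit}
g\succeq1+v\phi\ \text{ and }\ \tau(\phi)\ge1\quad\Longrightarrow\quad\sigma(g)\ge v .
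\end{equation}
Moreover,
\[
\tau(K^dx)=\alpha_d\Bigl(\frac4{d+2}-v\Bigr)\ge\tau_d:=\alpha_d\Bigl(\frac4{d+2}-\frac4{15}\Bigr).
\]
The values of $\tau_d$, rounded down, are as follows.
\[
\begin{array}{c|ccccccccccc}
d&1&2&3&4&5&6&7&8&9&10&11\\\hline
\tau_d&.4000&.2291&.1458&.0984&.0687&.0488&.0349&.0247&.0170&.0112&.0066
\end{array}
\]
In particular, $\tau_d/2\le\tau_{d+1}\le\tau_d$ for $1\le d\le10$.

\medskip\noindent\textbf{Weights.}
Let $w$ be as in \eqref{eq:weight}. If $k\le6$, then $w\succeq K^kx$, so $\sigma(w)\ge1/2$. Assume $k\ge7$.

For $1\le l\le7$, cut $B_l$ at depth $8-l$. Apply \eqref{eq:drop} and Lemma~\ref{lem:order} above the cut, and Lemma~\ref{lem:universal} to the subtrees rooted on the cut. This gives $F_{B_l}\succeq1+v\phi_l$, where $\phi_l$ is a sum of two kinds of terms. A leaf at depth $j<8-l$ contributes $K^jx$. A vertex at depth $8-l$ contributes $K^{8-l}\phi$, with $\phi$ as in Lemma~\ref{lem:universal}.

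The contribution of such a leaf to $\tau(K^l\phi_l)$ is at least $\tau_{l+j}\ge2^{-j}\tau_l$. The contribution of a vertex on the cut is at least $\min\{\tau_8,\tau_9,\tau_{10},2\tau_{11}\}=\tau_{10}$. By Kraft's identity, the numbers $2^{-\mathrm{depth}}$ sum to $1$ over these leaves and vertices. Hence
\[
\tau(K^l\phi_l)\ge\min\{\tau_l,\ 2^{8-l}\tau_{10}\}.
\]
Lemma~\ref{lem:order} gives $w\succeq1+v\sum_{l=1}^7K^l\phi_l$, and
\[
\sum_{l=1}^7\tau(K^l\phi_l)\ge\tau_1+\dots+\tau_5+6\tau_{10}>1.009 .
\]
So $\sigma(w)\ge v$ by \eqref{eq:crit}.

\medskip\noindent\textbf{The functions $V_q$.}
Let $u\le1$. We have $V_q=AF_{q-1}-u^{q-1}$, and therefore
\[
V_2=1-u+2uKx+u^2K[x^2]\in\cC,\qquad V_{q+1}=AV_q+u^{q-1}V_2 .
\]
Thus $V_q$ is a positive combination of the functions $A^jV_2\in\cC$, and it suffices to show that $\sigma(A^jV_2)\ge v$ for $j\ge0$.

Since $K[x^2]\succeq Kx$ and $v\le u$, we have $V_2\succeq1+\frac{2v}{1-v}Kx$. Lemma~\ref{lem:order} then gives
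\[
A^jV_2\succeq1+v\phi,\qquad\phi=\sum_{d=1}^jK^dx+\frac2{1-v}K^{j+1}x .
\]
For $j=0$, we have $\tau(\phi)=(1-\frac34v)/(1-v)\ge1$. For $j\ge1$, the quantity $(\frac4{j+3}-v)/(1-v)$ is nonincreasing in $v$, so
\[
\tau(\phi)\ge\tau_1+\dots+\tau_j+\tfrac{30}{11}\tau_{j+1}.
\]
By the table, this exceeds $1.02$ for $1\le j\le6$. For $j\ge7$, we use instead $A^jV_2\succeq A^71\succeq1+v\sum_{d=1}^7K^dx$ and $\tau_1+\dots+\tau_7>1.02$. In every case \eqref{eq:crit} applies. \qed

\section{Proof of Proposition~\ref{prop:exchange}}
\label{app:exchange}

Use the notation of Section~\ref{sec:corr} with $i=p-1$, and write $V=V_q=AF_{q-1}-u^{q-1}$. This function is regular, and nondecreasing and concave in $x$. The chain recursion gives
\[
F_p=A^if+S,\qquad F_{p+q-1}=A^iF_q+u^{q-1}S .
\]
By \eqref{eq:Q} and $Q(w,f)=0$,
\begin{equation}\label{eq:exchange}
\int w\,(F_pF_q-fF_{p+q-1})=Q(w,V)+\int wVS=Q^*(w,V).
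\end{equation}

\subsection{The case $u\ge1$}

By \eqref{eq:Lambda},
\[
Q^*(g,1)=u\int gU,\qquad\text{where}\quad U=\Sigma_i-xN_i,\quad\Sigma_i=\sum_{l=0}^iu^{i-l}E_l .
\]
In view of \eqref{eq:fkg2}, it suffices to prove that $U>0$ and $\int VU>0$.

\medskip\noindent\textbf{Positivity of $U$.}
We have $\epsilon_{l+1}=\int E_lfKx=\int xE_l\cdot\frac12f(1+t)$, and $f(1+t)\ge(1+e^{-t})(1+t)\ge2$. So $\epsilon_l$ is nondecreasing in $l$, and $\epsilon_l\ge\epsilon_1>1/2$ for $l\ge1$. Using $E_l(0)\ge\epsilon_l$ and \eqref{eq:M},
\[
U(0)\ge\Bigl(u+\epsilon_i+u\sum_{l=1}^{i-1}\epsilon_l\Bigr)-\Bigl(1+\frac u2+u\sum_{l=1}^{i-1}\epsilon_l\Bigr)=\frac u2+\epsilon_i-1>0 .
\]
Since $U/x$ is nondecreasing, $U>0$.

\medskip\noindent\textbf{Positivity of $\int VU$.}
From \eqref{eq:Fn}, $N_{q-1}\ge1$, and $u^{q-1}-1=(1-a)\sum_{j=1}^{q-1}u^j$, we get
\[
V\ge\sum_{l=1}^{q-1}u^{q-l}\bigl(E_l-(1-a)\bigr).
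\]
Both $E_l/x$ and $U/x$ are nondecreasing. Chebyshev's inequality for the measure $2x^2dt$ gives $\int E_lU\ge2\epsilon_l\int xU\ge2\epsilon_1\int xU$. It is therefore enough to show that $\int(x-\gamma)U>0$, where
\[
\gamma=\frac{1-a}{2\epsilon_1}=\frac\zeta u,\qquad\zeta=\frac{36(u-1)}{27+16u}.
\]
The function $(x-\gamma)/f$ is nonincreasing, and $x\succeq N_i$. Comparing the means of this function under the weights $fxN_i$ and $fx^2$ gives
\[
\int(x-\gamma)xN_i\le C\av{fN_i}=CM_{i+1},\qquad C=\frac{2-3\gamma}{3+2u}.
\]
It remains to show that $D_i:=\int(x-\gamma)\Sigma_i>CM_{i+1}$, which we do by induction on $i$.

For $i=1$, we have $D_1=\frac38+\frac{13}{18}u-\gamma(1+\frac32u)$ and $M_2=1+\frac78u+\frac29u^2$. Since $93+56u\le\frac72(27+16u)$,
\[
(3+2u)(D_1-CM_2)=u^2+\frac76u-\frac78-\zeta\,\frac{93+56u}{24}\ge u^2-\frac{49}{12}u+\frac{35}8>0 .
\]
The last quadratic has negative discriminant.

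For the induction step, $D_{i+1}=uD_i+\epsilon_{i+1}-\gamma M_{i+1}$ gives
\[
D_{i+1}-CM_{i+2}=u(D_i-CM_{i+1})+\bigl((u-1)C-\gamma\bigr)M_{i+1}+(1-uC)\epsilon_{i+1}.
\]
Here $1-uC=3(1+\zeta)/(3+2u)>0$, and $\epsilon_{i+1}\ge\frac6{25}M_{i+1}$ by \eqref{eq:theta}. With $z=u-1$, the last two terms sum to at least $M_{i+1}/(3+2u)$ times
\[
2z+\frac{18}{25}-\frac{107}{25}\zeta=\frac{800z^2-1414z+774}{25(43+16z)} .
\]
The numerator again has negative discriminant, so this is positive. This completes the case $u\ge1$.

\subsection{The case $u<1$}

Put $c=(u-v)(\frac12-\theta)\ge0$, with $\theta$ as in \eqref{eq:theta}. We need three estimates.

\begin{lem}[Bounds on $\Lambda$]\label{lem:Lambda}
If $g\in\cC$, $\av g=1$ and $\sigma(g)\ge v$, then $-cM_i\le\Lambda(g)\le2\Lambda(x)$.
\end{lem}

\begin{proof}
Let $b_l=E_l/x$, which is nondecreasing, so that $\Lambda(g)=\av{g(N_i-b_i)}$. The function $g-2x$ has mean zero on $0\le x\le1$, and can change sign only from $+$ to $-$ as $x$ increases. Since $N_i-b_i$ is nondecreasing in $x$, we get $\Lambda(g-2x)\le0$. This is the upper bound.

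For the lower bound, write $\sigma=\sigma(g)$. By \eqref{eq:theta}, it suffices to prove
\begin{equation}\label{eq:lower}
\Lambda(g)\ge-(u-v)\bigl(\tfrac12M_i-\epsilon_i\bigr).
\end{equation}
Suppose first that $i=1$. By \eqref{eq:K}, $N_1=1+uKx$ and $b_1=\frac12(1+t)+\frac u3(2-x)$. Chebyshev's inequality gives
\[
\Lambda(g)=\frac\sigma8+u\Bigl\langle g\Bigl(Kx+\frac x3-\frac23\Bigr)\Bigr\rangle\ge\frac\sigma8+u\Bigl(\frac38+\frac16-\frac23\Bigr)=\frac{\sigma-u}8 .
\]
Since $\frac12M_1-\epsilon_1=\frac18+\frac u{36}$, this implies \eqref{eq:lower}.

Now let $i\ge2$. We claim that $b_i$ is convex in $t$. Indeed,
\[
(fb_1)'=\tfrac12+\tfrac13ux-\tfrac12utx-\tfrac23u^2x(1-x)\ge\tfrac12-\tfrac1{2e}-\tfrac16>0 .
\]
As $b_{i-1}/b_1$ is nondecreasing, so is $fb_{i-1}$. By \eqref{eq:tangent}, $b_i'(t)=\int_0^\infty e^{-2r}(fb_{i-1})(t+r)\,dr$, which proves the claim.

The function $\Theta=g-1-\sigma(x-\frac12)$ is concave in $x$ and satisfies $\av\Theta=\av{t\Theta}=0$. Unless it vanishes identically, it therefore has exactly two sign changes, with signs $-,+,-$. Let $\ell$ be the affine function of $t$ that agrees with $b_i$ at these two points. Then $\Theta\cdot(b_i-\ell)\le0$, and so $\int\Theta E_i=\av{\Theta b_i}\le0$. That is,
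\[
\int gE_i\le M_i-\sigma\bigl(\tfrac12M_i-\epsilon_i\bigr).
\]
On the other hand, Chebyshev's inequality, \eqref{eq:M} and $N_i\le M_i$ give
\[
\av{gN_i}\ge\av{N_i}=M_{i+1}-u\av{xN_i}\ge M_i-u\bigl(\tfrac12M_i-\epsilon_i\bigr).
\]
Subtracting proves \eqref{eq:lower}.
\end{proof}

\begin{lem}[Three concave functions]\label{lem:three}
If $g_1,g_2,g_3\in\cC$, then $\int g_1g_2g_3\ge2\av{g_1}\av{g_2}\av{g_3}$.
\end{lem}

\begin{proof}
Each member of $\cC$ is a monotone limit of positive mixtures of the functions $\min\{x,s\}$, $0<s\le1$. So we may take $g_j=\min\{x,s_j\}$ with $s_1\le s_2\le s_3=s$. After division by $s_1s_2s_3$, the claim reads
\[
1+\log\frac1s-\frac{s_2}{2s}-\frac{s_1^2}{6s_2s}\ge2\prod_{j=1}^3\Bigl(1-\frac{s_j}2\Bigr).
\]
We prove the stronger inequality with $s_1^2/s_2$ replaced by $s_1$. The difference of the two sides is then affine in $s_1$, so we may assume $s_1\in\{0,s_2\}$. In either case it is concave in $s_2$, so we may assume $s_2\in\{0,s\}$. With $z=1-s$, three inequalities remain:
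\[
1+\log\tfrac1s\ge1+z,\qquad \tfrac12+\log\tfrac1s\ge\tfrac12(1+z)^2,\qquad \tfrac13+\log\tfrac1s\ge\tfrac14(1+z)^3 .
\]
All three follow from $\log(1/s)\ge z+z^2/2+z^3/3$ and $0\le z\le1$.
\end{proof}

\begin{lem}[Size of $S$]\label{lem:source}
We have $\av S>cM_i$.
\end{lem}

\begin{proof}
If $u\le4/15$, then $c=0$ and there is nothing to prove. Let $4/15<u<1$, so that $0<\frac12-\theta\le\frac7{20}$ and $c<u$. The numbers $R_i=\av S$ satisfy $R_1=u^2/2$ and $R_{i+1}=uR_i+u^2\epsilon_i$.

Since $M_1=1+u/2$, the case $i=1$ follows from $u^2>\frac7{20}(u-\frac4{15})(2+u)$. The difference of the two sides is $(195u^2-182u+56)/300$, which has negative discriminant.

For the induction step, \eqref{eq:M} and \eqref{eq:theta} give
\[
R_{i+1}-cM_{i+1}\ge u(R_i-cM_i)+\bigl(u^2\theta-c(1-u+u\theta)\bigr)M_i .
\]
Multiplied by $216000\,u$, the coefficient of $M_i$ in the last term becomes
\[
P(u)=1800u^2(33u-4)-29(15u-4)(27u+4)(4-3u)=94635u^3-58356u^2+4176u+1856 .
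\]
This polynomial is convex for $u\ge1/4$, with $P(3/8)>200$ and $0<P'(3/8)<400$. Its tangent line at $3/8$ is therefore positive for $u\ge1/4$, and so is $P$.
\end{proof}

We can now finish the proof. By Proposition~\ref{prop:slope}, $V\in\cC$ and $\sigma(V)\ge v$. Rescale $w$ and $V$ so that $\av w=\av V=1$. Lemma~\ref{lem:Lambda} places both $\Lambda(w)$ and $\Lambda(V)$ in $[-cM_i,\,2\Lambda(x)]$, so \eqref{eq:fkg1} gives
\[
Q(w,V)\ge\frac{\Lambda(w)\Lambda(V)}{\Lambda(x)}\ge-2cM_i .
\]
Lemmas~\ref{lem:three} and~\ref{lem:source} give $\int wVS\ge2\av S>2cM_i$. Hence \eqref{eq:exchange} is positive. \qed

\end{document}
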